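\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{setup}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Aut}{\operatorname{Aut}}
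\newcommand{\mult}{\operatorname{mult}}

\begin{document}

\title[Exceptions to the Kawaguchi--Silverman conjecture]
{Endomorphisms and rational self-maps: counting exceptions to the Kawaguchi--Silverman conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a surjective endomorphism of a projective variety over $\Qb$.
The Kawaguchi--Silverman Conjecture (KSC) predicts that a point whose arithmetic degree is less than the dynamical degree $d_1(f)$ never has Zariski dense orbit.
We prove that all such points of bounded degree and logarithmic height at most $T$ lie on $O(T^{\kappa})$ subvarieties, each of which is a point or has degree growth slower than $d_1(f)$.
So, away from curves of slow growth, KSC has at most polylogarithmically many exceptions in terms of the multiplicative height.
There is no hypothesis on the variety or on the map.
For an arbitrary dominant rational self-map, the exceptions whose orbits stay in a fixed dense open set lie on a divisor of degree $O(T^{\kappa})$, and they number $O(e^{\varepsilon T})$ outside a closed set covered by slow curves.
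This closed set is proper unless the map descends to a variety of smaller dimension with the same dynamical degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\Qb$, viewed as a subfield of $\C$.

This paper concerns the \emph{Kawaguchi--Silverman Conjecture} (KSC) and the \emph{small Arithmetic Non-Density Conjecture} (sAND).
Both compare the arithmetic degree $\alpha_f(x)$, which is the growth rate of heights along the orbit $O_f(x)$, with the first dynamical degree $d_1(f)$ (cf.~\ref{NT}).

\begin{conjecture}[KSC; cf.~\cite{KS16}]\label{Conj:KSC}
Let $f\colon X\dashrightarrow X$ be a dominant rational self-map of a projective variety.
Then $\alpha_f(x)$ exists and equals $d_1(f)$ at every $x\in X(\Qb)$ with well-defined and Zariski dense orbit.
\end{conjecture}

\begin{conjecture}[sAND; cf.~{\cite[Conjecture~1.4]{MMSZ}}]\label{Conj:sAND}
Let $f\colon X\to X$ be a surjective endomorphism of a projective variety, and let $D\geq 1$.
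Then the points $x\in X(\Qb)$ of degree at most $D$ with $\alpha_f(x)<d_1(f)$ are not Zariski dense.
\end{conjecture}

\begin{remark}\label{r:known}
\leavevmode
\begin{enumerate}[leftmargin=2em]
\item sAND implies KSC for endomorphisms of projective varieties.
Endomorphisms of quasi-projective varieties enter KSC as rational self-maps of a compactification.
\item KSC is known, for example, for endomorphisms of projective surfaces \cite{MSS18,MZ22} and of semiabelian varieties \cite{MS20}, and for rational surface maps with $d_1>d_2$ or $d_1^2=d_2$ \cite{Xie24}.
Jia, Shibata, Xie and Zhang \cite{JSXZ} proved it for finite endomorphisms of degree at least two of a smooth affine surface, when the log Kodaira dimension is non-negative, or when the \'etale fundamental group is infinite and the surface is not $\A^1\times\G_m$.
\item In general, points with $\alpha_f(x)=d_1(f)$ are Zariski dense when $f$ is a morphism \cite{SS}, and points with $\alpha_f(x)\geq d_1(f)-\varepsilon$ are Zariski dense when $f$ is rational \cite{MX}.
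These are existence theorems; they do not bound the number of points where equality fails.
\end{enumerate}
\end{remark}

We do not prove either conjecture.
We bound the set on which they can fail, in every dimension and with no assumption on the geometry of $X$.

\begin{setup}\textbf{Counting and slow subvarieties.}\label{s:slow}
Fix an embedding $X\subseteq\PP^N$ with hyperplane class $L$, and let $h$ be the absolute logarithmic Weil height plus $1$.
For $S\subseteq X(\Qb)$ put
\[
S(D,T)\coloneqq\{x\in S\mid [\Q(x):\Q]\leq D,\ h(x)\leq T\}.
\]
We assume $d_1(f)>1$ throughout, as there is nothing to count otherwise.
A point is \emph{exceptional} if its orbit is well-defined and Zariski dense but the conclusion of KSC fails for it.

Let $W\subseteq X_{\C}$ be a subvariety of dimension $k\geq 1$ containing a point with well-defined orbit.
Set
\[
\delta_n(W)\coloneqq\big((f^n|_W)^*L\cdot L^{k-1}\big),
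\]
computed on the graph of $f^n|_W$.
Thus $\delta_n(X)^{1/n}\to d_1(f)$.
We call $W$ \emph{slow} if
\[
\limsup_{n\to\infty}\delta_n(W)^{1/n}<d_1(f).
\]
A point counts as a slow subvariety of degree one.
We say that $W$ is \emph{covered by slow curves} if a very general point of $W(\C)$ lies on a slow curve contained in $W$.
\end{setup}

The main results are Theorems~\ref{Thm_endo}, \ref{Thm_rat}, \ref{Thm_fib} and \ref{Thm_surf}.
We begin with endomorphisms, where the bound is strongest.

\begin{theorem}\label{Thm_endo}
Let $f\colon X\to X$ be a surjective endomorphism of a projective variety, and let
\[
S_f\coloneqq\{x\in X(\Qb)\mid\alpha_f(x)<d_1(f)\}.
\]
There is a $\kappa>0$ such that, for each $D\geq 1$ and all $T\geq 2$, the set $S_f(D,T)$ is contained in a finite union of slow subvarieties whose degrees add up to $O_D(T^{\kappa})$.
\end{theorem}

\begin{corollary}\label{Cor_endo}
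In Theorem~\ref{Thm_endo}, only $O_D(T^{\kappa})$ points of $S_f(D,T)$ lie on no slow curve.
In particular, away from slow curves, KSC has $O_D(T^{\kappa})$ exceptions of degree at most $D$ and height at most $T$.
\end{corollary}

\begin{remark}\label{r:endo}
\leavevmode
\begin{enumerate}[leftmargin=2em]
\item The number of all points is exponential in $T$.
A finite projection to $\PP^{\dim X}$ shows that, for $D$ large, every dense open subset of $X$ has $\gg e^{(\dim X+1)T}$ points of degree at most $D$ and height at most $T$.
\item Since $X$ is not slow, the same statement with $\kappa=0$ would imply sAND, and hence KSC for endomorphisms.
\item Slow subvarieties of positive dimension cannot be omitted.
For $(x,y)\mapsto(x^2,y^3)$ on $\PP^1\times\PP^1$, the set $S_f$ contains the slow curve $y=1$.
\item The shape of the theorem is that of Wilkie's conjecture \cite{PW06,BNZ24}, with slow subvarieties in the role of the algebraic part.
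The proof does not use o-minimality.
We know of no earlier bound for $S_f$ that is polynomial in $T$ and valid for all $(X,f)$.
\end{enumerate}
\end{remark}

For rational maps, heights along an orbit satisfy no linear recurrence, and they may drop when the orbit meets a special subvariety.
We therefore keep the orbit inside a fixed open set, as in \cite{MX}.

\begin{theorem}\label{Thm_rat}
Let $f\colon X\dashrightarrow X$ be a dominant rational self-map of a projective variety.
There is a dense open subset $U\subseteq X$ such that the set $\mathcal{E}$ of exceptional points with orbit contained in $U$ has the following properties for each $D\geq 1$.
\begin{enumerate}[leftmargin=2em]
\item For some $\kappa>0$ and all $T\geq 2$, the set $\mathcal{E}(D,T)$ lies on a divisor of $X$ of degree $O(T^{\kappa})$.
\item For each $\varepsilon>0$ there is a closed subset $Z\subseteq X$, all of whose irreducible components are covered by slow curves, such that
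\[
\#\big(\mathcal{E}(D,T)\setminus Z\big)=O(e^{\varepsilon T}).
\]
\end{enumerate}
\end{theorem}

The next theorem describes when $Z$ can be all of $X$.

\begin{theorem}\label{Thm_fib}
Let $f\colon X\dashrightarrow X$ be a dominant rational self-map of a projective variety, and suppose that $X$ is covered by slow curves.
Then there are dominant rational maps $\pi\colon X\dashrightarrow Y$ and $g\colon Y\dashrightarrow Y$ with
\[
\pi\circ f=g\circ\pi,\qquad 0<\dim Y<\dim X,\qquad d_1(g)=d_1(f).
\]
\end{theorem}

\begin{remark}\label{r:rat}
An orbit is \emph{generic} if it meets each proper closed subset only finitely often.
The Dynamical Mordell--Lang Conjecture predicts that Zariski dense orbits are generic; this holds for \'etale endomorphisms \cite{BGT10}.
\begin{enumerate}[leftmargin=2em]
\item A generic orbit violating KSC has all but finitely many of its points in $\mathcal{E}$.
Theorem~\ref{Thm_rat} says nothing about points whose orbits leave $U$.
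\item In Theorem~\ref{Thm_fib}, a tail of a generic orbit violating KSC for $f$ maps to a generic orbit violating KSC for $g$.
Repeating this step reduces KSC for generic orbits to maps for which the set $Z$ of Theorem~\ref{Thm_rat} is proper.
\end{enumerate}
\end{remark}

On a surface, the open set $U$ is not needed.
The following result applies to all dominant endomorphisms of smooth affine surfaces, including those of $\A^1\times\G_m$ and $\A^2$, for which KSC was left open in \cite{JSXZ}.

\begin{theorem}\label{Thm_surf}
Let $f$ be a dominant rational self-map of a smooth projective surface, and let $\mathcal{E}'$ be the set of exceptional points lying on no slow curve.
Then $\#\mathcal{E}'(D,T)=O(e^{\varepsilon T})$ for each $D\geq 1$ and each $\varepsilon>0$.
\end{theorem}

We use the determinant method of Bombieri--Pila \cite{BP89}, in the $p$-adic form of Heath-Brown \cite{HB02} and Salberger \cite{Sal07}.
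We apply it to the graph of $f^n$, with $n$ of the order of $\log T$.
Over a subvariety that is not slow, this graph has degree much larger than the heights of our points would suggest, which forces the points onto a divisor (Proposition~\ref{p:cut}).
The estimate does not involve the height, the field of definition or the singularities of the subvariety.
So it can be repeated at one fixed prime until only slow subvarieties remain.

Theorems~\ref{Thm_rat} and \ref{Thm_surf} also use the recursive inequalities of Xie \cite{Xie24}.
The principle that large degrees give subpolynomial counts is taken from Ellenberg--Lawrence--Venkatesh \cite{ELV23} and Brunebarbe--Maculan \cite{BM24}.
There the large degrees come from \'etale covers; here they come from iteration, and are measured by Seshadri constants.

\section{Preliminary results}

\begin{setup}\textbf{Notation and conventions.}\label{NT}
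Varieties, subvarieties and curves are irreducible and reduced.
We fix a number field $K$ over which $X\subseteq\PP^N$ and $f$ are defined.
The orbit of $x$ is \emph{well-defined} if it never meets the indeterminacy locus $I(f)$.
In that case $\underline{\alpha}_f(x)$ and $\overline{\alpha}_f(x)$ are the lower and upper limits of $h(f^n(x))^{1/n}$, and $\alpha_f(x)$ is their common value if they agree.
They always agree when $f$ is a morphism \cite{KS16b}.
We write $d_i(f)$ for the $i$-th dynamical degree.

The \emph{degree} of an algebraic point is its degree over $\Q$, and $h_{\PP}$ denotes the absolute logarithmic Weil height on any projective space.
A place $v\mid p$ of $\Qb$ is normalised by $|p|_v=1/p$, and $\|\cdot\|_v$ is the maximum norm.

Let $W\subseteq\PP^N$ have dimension $k\geq 1$ and let $\phi\colon W\dashrightarrow\PP^R$ be a rational map.
We put $\deg_1(\phi)\coloneqq(\phi^*\OO(1)\cdot L^{k-1})$, computed on the graph; so $\delta_n(W)=\deg_1(f^n|_W)$.
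A tuple of forms of equal degree \emph{represents} $\phi$ if it defines $\phi$ on a dense open set.
It then does so at every point where it is nonzero.

Finitely many tuples with coefficients in $\OO_K$ suffice to represent $f$ at all points outside $I(f)$.
Hence there is a $C_f>1$ such that
\begin{equation}\label{e:trivial}
h(f(x))\leq C_f\,h(x),\qquad \delta_{n+1}(C)\leq C_f\,\delta_n(C)
\end{equation}
for all $x\notin I(f)$ and all curves $C$ containing a point with well-defined orbit.
\end{setup}

\begin{lemma}\label{l:hilb}
Let $W\subseteq\PP^R$ be a variety of dimension $k\geq 1$ with Hilbert function $H_W$.
Then, for $m\geq 1$,
\[
\frac{m}{2}\,H_W(1)\leq H_W(m)\leq(\deg W)\binom{m+k}{k}.
\]
\end{lemma}

\begin{proof}
The upper bound is Chardin's \cite{Cha89}.
For the lower bound, take a valuation of $\Qb(W)$ over $\Qb$ with residue field $\Qb$.
On a subspace of dimension $r$ it takes exactly $r$ values.
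The $m$-fold sumset of $r$ elements of an ordered group has at least $m(r-1)+1$ elements.
So $H_W(m)\geq m(H_W(1)-1)+1$, and $H_W(1)\geq 2$.
\end{proof}

We collect the dynamical results that we quote.

\begin{theorem}\label{t:quoted}
Let $f\colon X\dashrightarrow X$ be a dominant rational self-map of a projective variety, and put $\lambda\coloneqq d_1(f)$.
\begin{enumerate}[leftmargin=2em]
\item \textup{(\cite[Theorem~1.4]{Mat20}, \cite[Proposition~3.11]{JSXZ})}
If the orbit of $x$ is well-defined, then $\overline{\alpha}_f(x)\leq\lambda$.
\item \textup{(\cite[Theorem~1.10]{BHS20})}
If the orbit of $x$ is well-defined and Zariski dense, and $U\subseteq X$ is dense and open, then $\{n\mid f^n(x)\notin U\}$ has density zero.
\item \textup{(\cite[Theorem~3.6]{Xie24})}
Let $\mu$ be the largest ratio $d_i(f)/d_{i-1}(f)$ that is less than $\lambda$, with $\mu=0$ if there is none.
For $0<\zeta<1$ and all large $m$, the $\R$-divisor
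\[
(f^{2m})^*L+(\lambda\mu)^mL-(\zeta\lambda)^m(f^m)^*L
\]
is big on a model resolving $f^m$ and $f^{2m}$.
\item \textup{(\cite{DN11}, \cite{Dan20})}
Suppose $\pi\circ f=g\circ\pi$, where $\pi\colon X\dashrightarrow Y$ is dominant and its very general fibre $F$ is irreducible of positive dimension.
Then $\lambda=\max\{d_1(g),\lim_n\delta_n(F)^{1/n}\}$, the first term being omitted if $Y$ is a point.
\end{enumerate}
\end{theorem}

\section{The determinant method on graphs}

This section contains the two counting tools, Propositions~\ref{p:cut} and \ref{p:jets}.
Neither involves dynamics.

\begin{setup}\textbf{Residues.}\label{s:res}
Fix a prime $p$ and a place $v_0\mid p$ of $\Qb$.
The \emph{residue} of $x\in\PP^R(\Qb)$ modulo $p$ is the set of reductions at $v_0$ of all conjugates of $x$ over $\Q$.
For points of degree at most $D$ we have the following.
\begin{enumerate}[label=(R\arabic*),leftmargin=3em]
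\item\label{R1} At any place $v\mid p$, the points with a given residue have at most $D$ different reductions.
Indeed, $v$ is a Galois conjugate of $v_0$.
\item\label{R2} Let $x,y$ have the same reduction at $v$, with nonzero $0$-th coordinate.
Then $|x_i/x_0-y_i/y_0|_v\leq p^{-1/D^2}$ for all $i$, because these differences lie in a field of degree at most $D^2$.
\item\label{R3} The points on a fixed variety $W$ of dimension $k$ have $O(p^{kD})$ residues, uniformly in $p$.
Indeed, the reduction of the union of the conjugates of $W$ has $O(p^{ik})$ points over $\mathbb{F}_{p^i}$, and a residue is a union of Frobenius orbits of total size at most $D$.
\end{enumerate}
\end{setup}

\begin{lemma}\label{l:det}
Let $z_1,\dots,z_M\in\PP^R(\Qb)$ satisfy $h_{\PP}(z_i)\leq H$.
Let $p$ be a prime, $D\geq 1$ and $\tau>0$.
Suppose that at each place $v\mid p$ one can choose at least $M/D$ of the points, and coordinate vectors of norm one for them, such that the matrix with these rows is entrywise within $p^{-\tau}$ of a $v$-integral matrix of rank at most $M/(2D)$.
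If
\[
\tau\log p>2D(H+\log M),
\]
then $z_1,\dots,z_M$ are linearly dependent.
\end{lemma}

\begin{proof}
Fix coordinate vectors for the $z_i$, and suppose that some $M\times M$ minor $\Delta$ of their matrix is nonzero.
The number $\Delta_v\coloneqq|\Delta|_v/\prod_i\|z_i\|_v$ does not change when rows are rescaled.
It is at most $1$ at finite places and at most $M!$ at infinite places.

Let $v\mid p$.
Write each chosen row as a row of the approximating matrix plus an error, and expand by multilinearity.
A term with more than $M/(2D)$ approximating rows vanishes.
Every other term has at least $M/(2D)$ error rows.
Hence $\Delta_v\leq p^{-\tau M/(2D)}$.
The product formula now gives
\[
-MH\leq M\log M-\frac{\tau M}{2D}\log p,
\]
contrary to the hypothesis.
\end{proof}

\begin{definition}\label{d:good}
A rational map $\phi\colon W\dashrightarrow\PP^R$ has \emph{good reduction at $(x,p)$} if, for every $v\mid p$, it is represented by forms with $v$-integral coefficients that do not all vanish at the reduction of $x$.
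\end{definition}

Such a map is defined at $x$.
The property is preserved by composition and by restriction to a subvariety through $x$.

\begin{lemma}\label{l:bad}
Let $F$ be a tuple of forms of degree $e$ with coefficients in $\OO_K$.
Let $x$ be a point of degree at most $D$ with $F(x)\neq 0$.
Then the primes $p$ such that $\|F(x)\|_v<\|x\|_v^e$ for some $v\mid p$ satisfy $\sum\log p=O(1+h_{\PP}(x))$, with a constant depending only on $F$, $K$ and $D$.
\end{lemma}

\begin{proof}
The normalised sum of $\log(\|x\|_v^e/\|F(x)\|_v)$ over the places of $K(x)$ is at most $e\,h_{\PP}(x)$.
The infinite terms are bounded below and the finite terms are non-negative.
Each prime in question contributes at least $(\log p)/[K(x):\Q]$.
\end{proof}

The next proposition is the key to Theorem~\ref{Thm_endo}.

\begin{proposition}\label{p:cut}
For $k,D\geq 1$ there is a constant $c=c(k,D)$ with the following property.
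Let $W\subseteq\PP^N$ be a variety of dimension $k$, let $\phi\colon W\dashrightarrow\PP^N$ be a rational map, let $p$ be a prime, and let $B,T\geq 1$.
Let $\Sigma\subseteq W(\Qb)$ be a set of points of degree at most $D$ with the same residue modulo $p$.
Assume that, for all $x\in\Sigma$, the map $\phi$ has good reduction at $(x,p)$ and
\[
h_{\PP}(x)\leq T,\qquad h_{\PP}(\phi(x))\leq BT.
\]
If $\deg_1(\phi)\geq cB(\deg W)^2T^k$, then $\Sigma$ lies in a union of subvarieties of codimension one in $W$ whose degrees add up to at most $c(\deg W)T^k\deg_1(\phi)$.
\end{proposition}

\begin{proof}
Put $\delta\coloneqq\deg W$ and
\[
\rho\coloneqq\lceil 3D^3(k+3)T\rceil,\quad J\coloneqq 2D\delta\rho^k,\quad q\coloneqq\lceil JB\rceil,\quad M\coloneqq(J+1)\binom{q+k}{k}.
\]
For $c$ large in terms of $k$ and $D$, we have $J+1\leq c\delta T^k$ and $q\delta<\deg_1(\phi)$.
Let $\Gamma\subseteq\PP^N\times\PP^N$ be the graph of $\phi$.
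Let $z\colon\Gamma\to\PP^R$ be given by all monomials of bidegree $(q,J)$.
We view $\Sigma$ as a subset of $\Gamma$.

\begin{claim}\label{c:span}
The forms of bidegree $(q,J)$ span a space of dimension at least $M$ on $\Gamma$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c:span}]
Take general linear forms $\xi_0,\dots,\xi_k$ on the first factor and $\eta_0,\eta_1$ on the second.
The map $\xi\colon\Gamma\to\PP^k$ is generically finite of degree $\delta$.
Let $C$ be the normalisation of the preimage of a general line $\ell\subseteq\PP^k$ (so $\ell=\PP^1$ if $k=1$).
This preimage misses the locus $\eta_0=\eta_1=0$, which has codimension at least two.
So $\eta\colon C\to\PP^1$ has degree $\deg_1(\phi)$.

Suppose that a nonzero form $Q(\xi;\eta)$ of bidegree $(q,J)$ vanishes on $\Gamma$.
For general $\ell$ and general $t\in\PP^1$, the form $Q(\,\cdot\,;t)$ has at most $q$ zeros on $\ell$.
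The $\deg_1(\phi)$ points of $\eta^{-1}(t)\subseteq C$ lie over these zeros, so $\deg_1(\phi)\leq q\delta$.
This is false.
Hence the $M$ monomials of bidegree $(q,J)$ in $\xi,\eta$ are independent on $\Gamma$.
\end{proof}

We now show that any $M$ points of $z(\Sigma)$ are linearly dependent.
Their heights are at most $qT+JBT\leq 2qT$.
Fix $v\mid p$.
By \ref{R1}, at least $M/D$ of the corresponding points of $\Sigma$ have a common reduction at $v$.
Let $x$ be one of them, and let $F$ represent $\phi$ as in Definition~\ref{d:good}.
After permuting and scaling coordinates, these points $y$ have $y_0=1$ and $\|y\|_v=1$, and $F_0(x)$ is a unit.

The monomials of degree $q$ in $y$, multiplied by the monomials of degree $J$ in $F(y)/F_0(y)$, form a coordinate vector of norm one for $z(y)$.
Each entry is a power series in $y_1-x_1,\dots,y_N-x_N$ with $v$-integral coefficients.
Truncate these series after degree $\rho q$.
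By \ref{R2} the error is at most $p^{-\tau}$, where $\tau\coloneqq(\rho q+1)/D^2$.
The truncated matrix consists of the values of polynomials of degree at most $\rho q$ at points of $W$.
By Lemma~\ref{l:hilb}, its rank is at most
\[
H_W(\rho q)\leq\delta\binom{\rho q+k}{k}\leq\delta\rho^k\binom{q+k}{k}\leq\frac{M}{2D}.
\]
Since $J\leq q$, we have $\log M\leq(k+1)q$.
As $3\log 2>2$,
\[
\tau\log p>2D(k+3)qT\geq 2D(2qT+\log M).
\]
So Lemma~\ref{l:det} gives the linear dependence.

Together with Claim~\ref{c:span}, this yields a form of bidegree $(q,J)$ which vanishes on $\Sigma$ but not on $\Gamma$.
Its divisor pushes forward to an effective cycle on $W$ of degree
\[
q\delta+J\deg_1(\phi)\leq(J+1)\deg_1(\phi).
\]
The support of this cycle contains $\Sigma$, since $\Gamma\to W$ is an isomorphism near $\Sigma$.
\end{proof}

The second tool is used only for rational maps.

\begin{proposition}\label{p:jets}
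Let $W\subseteq\PP^R$ be a variety of dimension $k\geq 1$.
Suppose that linear forms separate $a$-jets at some smooth point of $W(\C)$, where $a\geq 1$.
Then there is a dense open subset $W^{\circ}\subseteq W$ such that, for each $D$, the number of points of $W^{\circ}(\Qb)$ of degree at most $D$ with $h_{\PP}\leq T$ is $O(\exp(9kD^5T/a))$.
\end{proposition}

\begin{proof}
Enlarge $K$ so that $W$ is defined over it, and let $\mathcal{W}$ be the closure of $W$ in $\PP^R_{\OO_K}$.
The locus where $\mathcal{W}$ is smooth over $\OO_K$, and the linear forms generate the relative principal parts of order $a$ of $\OO(1)$, is open and nonempty.
We may assume $z_0\not\equiv 0$ on $W$.
Choose a form $G$ over $\OO_K$, divisible by $z_0$ and nonzero on $W$, such that $\mathcal{W}^{\circ}\coloneqq\mathcal{W}\cap\{G\neq 0\}$ lies in this locus.
Let $W^{\circ}\coloneqq W\cap\{G\neq 0\}$.

Call $p$ \emph{good} for $z$ if $|G(z)|_v=\|z\|_v^{\deg G}$ for all $v\mid p$.
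Let $T$ be large and put $P\coloneqq\exp(9D^4T/a)$.
By Lemma~\ref{l:bad}, there is an integer $s$, independent of $T$, such that each point to be counted has at most $s$ primes $p\geq P$ that are not good.
Choose $s+1$ primes in $[P,2^{s+2}P]$.
Sort the points by a good prime $p$ among these, and by their residue modulo $p$.
By \ref{R3} there are $O(P^{kD})$ classes.
It is enough to show that each class $\Sigma$ has at most $m^k\deg W$ points, where $m\coloneqq 4D$.

Let $V\subseteq W$ be any subvariety of positive dimension.
We claim that some form of degree $m$ vanishes on $\Sigma\cap V$ but not on $V$.
The bound on $\#\Sigma$ then follows from B\'ezout's theorem by induction on the dimension.

Take $M\coloneqq H_V(m)$ points of $\Sigma\cap V$; if there are fewer, the claim is clear.
Fix $v\mid p$.
At least $M/D$ of the points have a common reduction; let $z$ be one of them.
It defines a section of $\mathcal{W}^{\circ}$ over the valuation ring of $v$.
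Modulo the $(a+1)$-st power of the ideal of this section, each monomial of degree at most $m$ in the $z_i/z_0$ is congruent to a linear combination of the $z_i/z_0$, $0\leq i\leq R$, with $v$-integral coefficients.
So, by \ref{R2}, the rows of the $m$-th Veronese images of these points are within $p^{-\tau}$, where $\tau\coloneqq(a+1)/D^2$, of a $v$-integral matrix of rank at most $H_V(1)$.
By Lemma~\ref{l:hilb}, $H_V(1)\leq M/(2D)$.
Finally, $M\leq\binom{R+m}{m}$, so for large $T$
\[
\tau\log p\geq 9D^2T>2D(mT+\log M).
\]
By Lemma~\ref{l:det} the Veronese images of the $M$ points are linearly dependent.
This proves the claim.
\end{proof}

\section{Surjective endomorphisms: Proof of Theorem~\ref{Thm_endo}}

In this section $f\colon X\to X$ is a surjective endomorphism.
We need an upper bound for heights that is uniform over $S_f$, and a lower bound for degrees that is uniform over the subvarieties that are not slow.
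The first is a variant of the argument of \cite{KS16b}; the second comes from Liouville's inequality.

\begin{lemma}\label{l:gap}
There are constants $1<\beta<\gamma<d_1(f)$ and $C,c_0\geq 1$ such that, for all $n\geq 0$:
\begin{enumerate}[leftmargin=2em]
\item $h(f^n(x))\leq C\beta^nh(x)$ for every $x\in S_f$;
\item $C^{-1}(\deg W)^{-c_0}\gamma^n\leq\delta_n(W)\leq C^n\deg W$ for every subvariety $W$ that is not slow.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $f$ lifts to the normalisation $\widetilde{X}$.
The N\'eron--Severi group of $\widetilde{X}$ is finitely generated, and $\operatorname{Pic}^0(\widetilde{X})$ is an abelian variety.
So there is a monic $P\in\Z[t]$ such that $P(f^*)=0$ on $\operatorname{Pic}(\widetilde{X})$.
Let $\sigma$ be the shift operator on sequences.
The sequence $a_n=h(f^n(x))$ satisfies $P(\sigma)a=O(1)$, uniformly in $x$ and $n$.
By the projection formula, the sequence $a_n=\delta_n(W)$ satisfies $P(\sigma)a=0$.
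In both cases $0\leq a_{n+1}\leq C_1a_n$ for a uniform $C_1$; in the second, choose $C_1$ with $C_1L-f^*L$ ample.
This already gives the upper bound in (2).

Factor $P=P_+P_-$ into monic polynomials, where $P_+$ collects the roots of modulus at least $d_1(f)$.
Their coefficients are algebraic integers.
The degree $r$ of $P_+$ is positive, since $\delta_n(X)^{1/n}\to d_1(f)$.
Choose $1<\beta<\gamma<d_1(f)$ with $\beta$ larger than the modulus of each root of $P_-$.
Put $b\coloneqq P_-(\sigma)a$ and $\mathbf{b}_n\coloneqq(b_n,\dots,b_{n+r-1})$, so that $\|\mathbf{b}_n\|=O(a_n)$.
Let $A$ be the companion matrix of $P_+$.
The spectral radius of $A^{-1}$ is at most $1/d_1(f)$.

(1) Here $\mathbf{b}_{n+1}=A\mathbf{b}_n+O(1)$.
Since $\sum_j\|A^{-j}\|$ converges,
\[
\|\mathbf{b}_m\|\leq\|A^{-n}\|\,\|\mathbf{b}_{m+n}\|+O(1).
\]
As $\alpha_f(x)<d_1(f)$, the first term on the right tends to $0$ when $n\to\infty$.
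Hence $P_-(\sigma)a=O(1)$, uniformly in $x\in S_f$.
The initial terms of $a$ are $O(h(x))$, so $a_n=O(\beta^nh(x))$.

(2) Here $\mathbf{b}_n=A^n\mathbf{b}_0$.
If $\mathbf{b}_0=0$, then $P_-(\sigma)a=0$ and $W$ is slow.
So some entry of $\mathbf{b}_0$ is nonzero.
The $a_i$ are integers and $a_0=\deg W$.
Thus this entry is an algebraic integer of bounded degree, all of whose conjugates are $O(\deg W)$.
Its norm is at least $1$ in absolute value, so $\|\mathbf{b}_0\|\gg(\deg W)^{-c_0}$ for some $c_0$.
Finally, $\|\mathbf{b}_0\|\leq\|A^{-n}\|\,\|\mathbf{b}_n\|=O(\gamma^{-n}a_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_endo}]
The tuples representing $f$ in \ref{NT} have no common zero on $X$.
By the Nullstellensatz, we can fix a prime $p$ such that $f$ has good reduction at $(x,p)$ for every $x\in X(\Qb)$.
Then so does every iterate.
The number of residues modulo $p$ is $O_D(1)$.
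So it is enough to treat the set $\Sigma$ of points of $S_f(D,T)$ with one given residue.

Let $W\subseteq X$ be a subvariety that is not slow, of dimension $k$ and degree $\delta$.
With the constants of Proposition~\ref{p:cut} and Lemma~\ref{l:gap}, let $n$ be the least non-negative integer such that
\[
(\gamma/\beta)^n\geq c\,C^2\delta^{c_0+2}T^k.
\]
Then $\delta_n(W)\geq c\,(C\beta^n)\,\delta^2T^k$.
So Proposition~\ref{p:cut} applies to $\Sigma\cap W$, with $\phi=f^n|_W$ and $B=C\beta^n$.
It covers $\Sigma\cap W$ by subvarieties of dimension $k-1$ whose degrees add up to at most
\[
c\,\delta T^k\cdot C^n\delta\leq C_D(\delta T)^{\kappa_0}.
\]
Here $\kappa_0\geq 1$ depends only on $(X,f,L)$, and $C_D\geq 1$ depends also on $D$.

Start from the covering $\{X\}$ of $\Sigma$.
At each step keep the slow members, and replace each other member as above.
A covering of total degree $e$ becomes one of total degree at most $C_D(eT)^{\kappa_0}$.
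After $\dim X$ steps every member is slow, because points are slow.
The total degree is then $O_D(T^{\kappa})$ with $\kappa=\kappa_0+\kappa_0^2+\dots+\kappa_0^{\dim X}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor_endo}]
Let $x$ lie on a slow subvariety $W$ of dimension $k\geq 1$.
Cut $W$ by $k-1$ general hyperplanes through $x$, and take a component $C$ containing $x$.
Since $(f^n)^*L$ is nef, $\delta_n(C)\leq\delta_n(W)$, so $C$ is a slow curve.
Thus a point on no slow curve is itself a member of the covering in Theorem~\ref{Thm_endo}.
\end{proof}

\section{Slow curves and Seshadri constants: Proof of Theorem~\ref{Thm_fib}}

From now on $f$ is a dominant rational self-map.
For a variety $W$ over $\Qb$, a point of $W(\C)$ is \emph{generic} if it lies in no proper closed subset defined over $\Qb$.
The group $\Aut(\C/\Qb)$ acts transitively on generic points and preserves slowness.
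So $W$ is covered by slow curves as soon as one generic point lies on a slow curve in $W$.

The following lemma bounds the degree of a fibre by the degrees of curves that connect it.
It uses the differentiation argument of Nadel \cite{Nad91} and Ein--K\"uchle--Lazarsfeld \cite{EKL95}; related fibration theorems are in \cite{Nak03,HK03,AI20}.
We need a form in which the same curves serve for all birational models.

\begin{lemma}\label{l:chain}
Let $W$ be a projective variety over $\Qb$.
Let $\mathcal{C}$ be a nonempty $\Aut(\C/\Qb)$-stable set of pairs $(C,y)$, where $C\subseteq W_{\C}$ is a curve and $y\in C$ is a generic point of $W$.
Let $E\subseteq\Qb(W)$ be the field of functions that are constant on all these curves.
Let $\pi\colon W\dashrightarrow Y$ be the corresponding map, $F$ its fibre through a generic point, and $e\coloneqq\dim F$.

Then there are $(C_1,y_1),\dots,(C_r,y_r)\in\mathcal{C}$, with $r\leq e$, such that
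\[
\deg\overline{\phi(F)}\leq\Big(\sum_{j=1}^r\frac{\deg_1(\phi|_{C_j})}{\mult_{y_j}C_j}\Big)^e
\]
for every $\phi\colon W\dashrightarrow\PP^R$ over $\Qb$ that is birational onto its image.
\end{lemma}

\begin{proof}
The field $E$ is algebraically closed in $\Qb(W)$ and differs from it.
So $F$ is irreducible and $e\geq 1$.
Let $x$ be the generic point through which $F$ passes.

We first build a chain.
Put $y_1\coloneqq x$.
Given a generic point $y_j$ of $W$ lying on $F$, let $R_j\subseteq W\times W$ be the smallest subvariety over $\Qb$ containing $(x,y_j)$.
Suppose there is a pair $(C_j,y_j)\in\mathcal{C}$ with $\{x\}\times C_j\not\subseteq R_j$.
Then take $y_{j+1}$ very general on $C_j$.
It is generic in $W$ and lies on $F$.
Moreover $R_{j+1}\supseteq\{x\}\times C_j$, so $R_{j+1}\supsetneq R_j$.
Since $R_1$ is the diagonal and $\dim R_j\leq\dim W+e$, the process stops at some $R\coloneqq R_{r+1}$ with $r\leq e$.

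We show that $\{x\}\times F\subseteq R$.
For generic $y$ put $R^y\coloneqq\{x'\mid(x',y)\in R\}$.
The points $x'$ for which $(x',y)$ is generic in $R$ are dense in $R^y$, and these pairs are conjugate to $(x,y_{r+1})$.
As the process has stopped, $R^y\times C\subseteq R$ for every $(C,y)\in\mathcal{C}$.
So $R^y\subseteq R^z$ for each generic point $z$ of $W$ lying on $C$.
These two sets are conjugate, so they have the same pure dimension and the same number of components.
Hence they are equal.
The Chow coordinates of $R^y$ are rational functions of $y$ over $\Qb$, and we have shown that they lie in $E$.
Therefore $R^y=R^x\ni x$ for all generic $y$ on $F$, as required.

Now consider the regular domain $\mathcal{A}\coloneqq\Qb(W)\otimes_E\Qb(W)$.
Let $\mathfrak{p}_j$ be the kernel of evaluation at $(x,y_j)$.
Then $\mathfrak{p}_1$ is the diagonal ideal, of height $e$, and $\mathfrak{p}_{r+1}=0$ by the last paragraph.
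Write $\phi=(1:\phi_1:\dots:\phi_R)$ after permuting coordinates.
Fix $m\geq 1$, and let $V$ be the $E$-span of the monomials of degree at most $m$ in the $\phi_i$.
Then $\dim_EV$ is the value at $m$ of the Hilbert function of $\overline{\phi(F)}$.
Let $V_a$ be the set of elements of $\Qb(W)\otimes_EV$ of order at least $a$ at $\mathfrak{p}_1$.
Put
\[
b_j\coloneqq\Big\lfloor\frac{m\deg_1(\phi|_{C_j})}{\mult_{y_j}C_j}\Big\rfloor,\qquad a_1\coloneqq 1,\qquad a_{j+1}\coloneqq a_j+b_j.
\]
We prove by induction that $V_{a_j}\subseteq\mathfrak{p}_j$.
This is clear for $j=1$.

The $E$-derivations of the first factor of $\mathcal{A}$ send $V_{a+1}$ into $V_a$.
So if $s\in V_{a_{j+1}}$, then all its derivatives of order at most $b_j$ in the first factor lie in $V_{a_j}\subseteq\mathfrak{p}_j$.
The ring $\mathcal{A}$ is essentially smooth over the second factor, a field of characteristic zero, and these derivations generate all derivations over that field.
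Hence $s\in\mathfrak{p}_j^{b_j+1}\mathcal{A}_{\mathfrak{p}_j}$.
Restriction to $\{x\}\times C_j$ is a local homomorphism $\mathcal{A}_{\mathfrak{p}_j}\to\OO_{C_j,y_j}$.
So $s(x,\cdot)$ gives a section of $\phi^*\OO(m)$ on the normalisation of $C_j$ with at least
\[
(b_j+1)\mult_{y_j}C_j>m\deg_1(\phi|_{C_j})
\]
zeros.
It vanishes identically, and $s\in\mathfrak{p}_{j+1}$.

It follows that $V_{a_{r+1}}=0$, whence $\dim_EV\leq\binom{b_1+\dots+b_r+e}{e}$.
Let $m\to\infty$ and compare leading terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_fib}]
Apply Lemma~\ref{l:chain} to $W=X$ and the set $\mathcal{C}$ of all pairs $(C,y)$ with $C$ slow and $y$ generic.
At such a point $y$ the map $f$ is \'etale, and $f(y)$ is generic.
So the closure $C'$ of $f(C)$ is a curve.
It is slow, since $\delta_n(C')\leq\delta_{n+1}(C)$.
Thus $f^*E\subseteq E$, and $f$ descends to a dominant rational self-map $g$ of $Y$.

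Choose $1<\beta<d_1(f)$ such that $\delta_n(C_j)=O(\beta^n)$ for $j=1,\dots,r$.
Put $t\coloneqq\lceil\beta^n\rceil$, and let $\phi$ be given by the forms of bidegree $(t,1)$ on the graph of $f^n$.
Then $\deg_1(\phi|_{C_j})=t\deg C_j+\delta_n(C_j)=O(t)$.
Therefore
\[
t^{e-1}\delta_n(F)\leq\big((tL+(f^n)^*L)^e\cdot F\big)=\deg\overline{\phi(F)}=O(t^e).
\]
So $\delta_n(F)=O(\beta^n)$.
By Theorem~\ref{t:quoted}(4), $Y$ is not a point and $d_1(g)=d_1(f)$.
\end{proof}

The same lemma gives a subpolynomial bound where slow curves do not cover.

\begin{proposition}\label{p:subpoly}
Let $1<b<d_1(f)$ and $C_0\geq 1$.
Let $\mathcal{S}$ be the set of $x\in X(\Qb)$ with well-defined orbit such that
\begin{equation}\label{e:slowpt}
h(f^n(x))\leq C_0b^nh(x)\quad\text{for all }n\geq 0.
\end{equation}
For each $D\geq 1$ and $\varepsilon>0$ there is a closed subset $Z\subseteq X$, all of whose components are covered by slow curves, such that $\#(\mathcal{S}(D,T)\setminus Z)=O(e^{\varepsilon T})$.
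\end{proposition}

\begin{proof}
Let $W\subseteq X$ be a subvariety of dimension $k\geq 1$ which meets $\mathcal{S}$ and is not covered by slow curves.
By Noetherian induction, it is enough to find a dense open subset of $W$ containing $O(e^{\varepsilon T})$ points of $\mathcal{S}(D,T)$.

Fix a rational number $\beta$ with $b<\beta<d_1(f)$.
Let $W_n\subseteq(\PP^N)^{n+1}$ be the closure of the image of $W$ under $(\mathrm{id},f,\dots,f^n)$.
Let $L_j$ be the hyperplane class of the $j$-th factor.
Then
\[
M_n\coloneqq\sum_{j=0}^n\beta^{-j}L_j
\]
is an ample $\Q$-divisor on $W_n$.
Fix a generic point $w$ of $W$.
The map $W_n\to W$ is an isomorphism near $w$, and $w$ is a smooth point.

\begin{claim}\label{c:sesh}
The Seshadri constants of the divisors $M_n$ at $w$ are unbounded.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c:sesh}]
Suppose that they are all less than some $A\geq 1$.
For each $n$ there is a curve $C\ni w$ with $(M_n\cdot C)<A\mult_wC$.
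Apply Lemma~\ref{l:chain} to the conjugates of $(C,w)$ and to an embedding of $W_n$ by a multiple of $M_n$.
We get a subvariety $F\subseteq(W_n)_{\C}$ through $w$, of dimension $e\geq 1$, with $(M_n^e\cdot F)\leq(kA)^k$.
Cut $F$ by $e-1$ general hyperplanes of the $0$-th factor through $w$, and let $C_n$ be a component containing $w$.
Since $L_0$ and $M_n-L_0$ are nef,
\begin{equation}\label{e:bounded}
\sum_{j=0}^n\beta^{-j}\delta_j(C_n)=(M_n\cdot C_n)\leq(M_n\cdot L_0^{e-1}\cdot F)\leq(kA)^k,
\end{equation}
where we identify $C_n$ with its image in $W_{\C}$.

The curves in $W_{\C}$ through $w$ of degree at most $(kA)^k$ form a constructible subset of a Chow variety.
Each $\delta_j$ is a constructible function on it, by generic flatness of the family of graphs and Noetherian induction.
So the curves satisfying the bound \eqref{e:bounded} form a decreasing sequence of nonempty constructible sets.
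As $\C$ is uncountable, these sets have a common member.
That curve has $\delta_j=O(\beta^j)$, so it is slow and contains $w$.
This contradicts the choice of $W$.
\end{proof}

Given $A\geq 1$, choose $n$ such that the Seshadri constant of $M_n$ at $w$ exceeds $A$.
By \cite[Theorem~5.1.17]{Laz04}, this constant is the limit of $s(\ell)/\ell$, where $s(\ell)$ is the highest order of jets that $\ell M_n$ separates at $w$, and $\ell$ runs over multiples of the denominator of $M_n$.
Take $\ell$ large, so that $a\coloneqq s(\ell)\geq\ell A$ and every section of $\ell M_n$ is the restriction of a multihomogeneous form.
Let $z\colon W_n\to\PP^R$ be the embedding by the monomials of this multidegree.

For $x\in\mathcal{S}(D,T)\cap W$, the point $z(x,f(x),\dots,f^n(x))$ has degree at most $D'\coloneqq D[K:\Q]$.
By \eqref{e:slowpt} its height is at most $\ell C_1T$, where $C_1\coloneqq C_0/(1-b/\beta)$.
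By Proposition~\ref{p:jets}, a dense open subset of $W$ contains
\[
O\big(\exp(9kD'^5C_1T/A)\big)
\]
such points.
Neither $D'$ nor $C_1$ depends on $A$, so we may take $A\geq 9kD'^5C_1/\varepsilon$.
\end{proof}

\section{Rational self-maps: Proofs of Theorems~\ref{Thm_rat} and \ref{Thm_surf}}

It remains to show that exceptional points satisfy \eqref{e:slowpt} with uniform constants.
We use Xie's inequality in the manner of \cite[Lemma~2.4]{Mat24} and \cite[\S 3]{MX}.
Put $\lambda\coloneqq d_1(f)$, and let $\mu$ be as in Theorem~\ref{t:quoted}(3).
For a point $x$ with well-defined orbit, write $x_n\coloneqq f^n(x)$ and $h_n\coloneqq h(x_n)$.

\begin{lemma}\label{l:cone}
Let $\max\{1,\mu\}<b<a<\lambda$.
For every large $m$ there are a dense open subset $U\subseteq X$ and a constant $H_0$ such that, along any well-defined orbit,
\[
x_n\in U,\quad h_n\geq H_0,\quad h_{n+m}\geq b^mh_n\quad\Longrightarrow\quad h_{n+2m}\geq a^mh_{n+m}.
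\]
\end{lemma}

\begin{proof}
Choose $\zeta<1$ with $\zeta\lambda>\max\{a,\lambda\mu/b\}$.
For large $m$ we have $(\zeta\lambda)^m-(\lambda\mu/b)^m\geq a^m+1$.
The height of a big $\R$-divisor is bounded below on a dense open set.
So Theorem~\ref{t:quoted}(3) gives $U$ and $H_0$ such that
\[
h_{n+2m}\geq(\zeta\lambda)^mh_{n+m}-(\lambda\mu)^mh_n-H_0\quad\text{whenever }x_n\in U.
\]
Under the hypotheses, the right side is at least $(a^m+1)h_{n+m}-H_0\geq a^mh_{n+m}$.
\end{proof}

\begin{lemma}\label{l:fast}
Let $x$ have a well-defined and Zariski dense orbit, and let $\max\{1,\mu\}<b<\lambda$.
Suppose that there is a sequence $n_0<n_1<\cdots$ with bounded gaps such that $h_{n_{i+1}}\geq b^{n_{i+1}-n_i}h_{n_i}$ for all $i$.
Then $\alpha_f(x)=\lambda$.
\end{lemma}

\begin{proof}
Let $n\geq n_0$ and $j\geq 0$.
Using \eqref{e:trivial}, compare $n$ with the last $n_i\leq n$, and $n+j$ with the first $n_i\geq n+j$.
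This gives $h_{n+j}\geq c\,b^jh_n$, with $c>0$ independent of $n$ and $j$.

Choose $\max\{1,\mu\}<b'<b<a<\lambda$.
Apply Lemma~\ref{l:cone} to $b'$ and $a$, with $m$ so large that $c\,b^m\geq b'^m$, and call the resulting open set $U'$.
For all large $n$ we get $h_{n+2m}\geq a^mh_{n+m}$ if $x_n\in U'$, and $h_{n+2m}\geq h_{n+m}$ in any case.
By Theorem~\ref{t:quoted}(2), the indices with $x_n\notin U'$ have density zero, hence density zero in each class modulo $m$.
So $\underline{\alpha}_f(x)\geq a$.
Let $a\to\lambda$ and use Theorem~\ref{t:quoted}(1).
\end{proof}

\begin{setup}\textbf{Expanding times.}\label{s:exp}
Fix $\max\{1,\mu\}<b<a<\lambda$, and fix $m$, $U$ and $H_0$ as in Lemma~\ref{l:cone}.
We are free to increase $H_0$.
Call $n$ an \emph{expanding time} for $x$ if $h_n\geq H_0$ and $h_{n+m}\geq b^mh_n$.
\begin{enumerate}[label=(E\arabic*),leftmargin=3em]
\item\label{E1} If $n$ is expanding and $x_n\in U$, then $n+m$ is expanding, by Lemma~\ref{l:cone}.
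\item\label{E2} If $x$ has no expanding time, then $h_{n+m}\leq\max\{b^mh_n,C_f^mH_0\}$ for all $n$.
So $x$ satisfies \eqref{e:slowpt} with a constant $C_0$ independent of $x$.
\end{enumerate}
\end{setup}

\begin{proof}[Proof of Theorem~\ref{Thm_rat}]
Take $U$ as in \ref{s:exp}.
By \ref{E1} and Lemma~\ref{l:fast}, a point of $\mathcal{E}$ has no expanding time.
By \ref{E2} it satisfies \eqref{e:slowpt}.
So (2) follows from Proposition~\ref{p:subpoly}.

For (1), put $d\coloneqq\dim X$.
Since $\delta_n(X)^{1/n}\to\lambda>b$, there is an $n=O(\log T)$ with
\[
\delta_n(X)\geq c(d,D)\,C_0b^n(\deg X)^2T^d.
\]
Both $b^n$ and $\delta_n(X)$ are then bounded by a power of $T$.

Let $x\in\mathcal{E}(D,T)$.
Apply Lemma~\ref{l:bad} at $x_0,\dots,x_{n-1}$ to the tuples representing $f$.
It shows that $f^n$ has good reduction at $(x,p)$ for all but $s$ primes $p$, where $s=O(b^nT)$ does not depend on $x$.
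Sort the points of $\mathcal{E}(D,T)$ by such a prime among the first $s+1$ primes, and by their residue modulo it.
These primes are $O(s^2)$, so by \ref{R3} the number of classes is bounded by a power of $T$.
Apply Proposition~\ref{p:cut} with $W=X$, $\phi=f^n$ and $B=C_0b^n$.
Each class lies on a divisor whose degree is bounded by a power of $T$.
The sum of these divisors proves (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_surf}]
Suppose first that $X$ is covered by slow curves.
By Theorem~\ref{Thm_fib}, $f$ descends along some $\pi$ to an endomorphism of degree $\lambda$ of a smooth projective curve.
A dense orbit eventually avoids the finite set $I(\pi)$.
Its image is infinite, so it has positive canonical height and arithmetic degree $\lambda$.
Since $h\circ\pi=O(h)$, Theorem~\ref{t:quoted}(1) shows that there are no exceptional points.

So we may assume that the set $Z$ of Proposition~\ref{p:subpoly} is a finite union of slow curves.
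By \ref{E2}, it is enough to show that points of $\mathcal{E}'$ have no expanding time once $H_0$ is large.

Let $\Gamma$ be a curve in $X\setminus U$ which contains a point with well-defined orbit and is not slow.
By \eqref{e:trivial}, the sequence $e_i\coloneqq b^{-im}\delta_{im}(\Gamma)$ is unbounded, and $e_{i+1}\leq C_f^me_i$.
Let $i$ be the least index with $e_{i+1}>C_f^me_0$.
Then $e_0<e_i<e_{i+1}$.
So $j\coloneqq im$ is positive and
\[
\delta_j(\Gamma)>b^j\delta_0(\Gamma),\qquad\delta_{j+m}(\Gamma)>b^m\delta_j(\Gamma).
\]
On the normalisation of $\Gamma$, the ratio of the heights of two ample divisors tends to the ratio of their degrees as the height grows.
Hence, after increasing $H_0$, the conditions $x_n\in\Gamma$ and $h_n\geq H_0$ imply that $h_{n+j}\geq b^jh_n$ and that $n+j$ is expanding.
Do this for each of the finitely many curves $\Gamma$.
Also make $H_0$ larger than the heights of the isolated points of $X\setminus U$.

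Let $x\in\mathcal{E}'$.
No $x_n$ lies on a slow curve $\Gamma$.
Otherwise, since $\Gamma$ is Cartier and $f^n$ is a morphism near $x$, there is a curve $\Gamma'\ni x$ that $f^n$ maps into $\Gamma$.
Then $\delta_{n+j}(\Gamma')$ is a constant multiple of $\delta_j(\Gamma)$, so $\Gamma'$ is slow, contrary to the definition of $\mathcal{E}'$.

Suppose that $n$ is an expanding time for $x$.
Either $x_n\in U$, or $x_n$ lies on one of the curves treated above.
In both cases there is an expanding time $n'>n$, with $n'-n$ bounded, such that $h_{n'}\geq b^{n'-n}h_n$.
Repeating this and applying Lemma~\ref{l:fast}, we get $\alpha_f(x)=\lambda$.
This contradicts $x\in\mathcal{E}'$.
\end{proof}

\end{document}
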